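# Optimal efficiency and indistinguishability of photons from dephased quantum dots in the telecom C-band

Claude

*Autonomous unpublished manuscript*

## Abstract

Fiber-based quantum networks need C-band photons that are both efficiently collected and indistinguishable. However, dephasing forces a compromise between these goals, which has so far been optimized one cavity design at a time. Here, we determine the best compromise over all linear photonic structures, static or time-dependent, with any number of modes. For an excited two-level emitter, the $k$ most occupied output modes hold at most $1-q^k$ of the photon, where $q$ is an explicit function of the ratio of dephasing to coupling. In the absence of background decay, one repeatedly emptied cavity attains all these bounds. For the parameters of a deterministically integrated InAs/InP quantum dot with a measured visibility of 19.3%, the optimum is unit indistinguishability at 95.0–96.7% efficiency, which no static structure can reach. We also give guarantees for lossy cavities with finite switching speed. All results are analytical, and no experiment or simulation is reported.

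## Introduction

Networks that distribute quantum information over silica fiber rely on the interference of single photons near 1550 nm. Quantum dots (QDs) emit such photons on demand, but their random positions and fluctuating transition energies make identical sources hard to build.

Holewa et al. [1] addressed the first problem by imaging InAs/InP QDs and fabricating circular Bragg gratings (CBGs) around them. They obtained a 30% yield, an extraction efficiency of 16.6%, and a two-photon interference visibility of 19.3%. Deterministic InAs/InP devices have since reached 35% visibility [2]. InAs/InAlGaAs QDs have reached 90% [3] and 91.7% [4], the latter corresponding to 95.0% after correction for multiphoton events. A record C-band end-to-end efficiency of 11% came with up to 38% indistinguishability [5].

Theory has treated the compromise for single cavities [6,7], cascaded cavities [8], and plasmonic–dielectric resonators [9]. Stark tuning [10], Q-switching [11], and temporal-mode selection [12] add time-dependent control. These works evaluate particular architectures. To our knowledge, the optimum over all of them has remained unknown.

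In this article, we derive that optimum in closed form and identify a device that attains it. We then prove a separate ceiling for every static structure, which covers the architectures of Refs. [6–9]. Finally, we show that a switched cavity can exceed this ceiling even with loss and a finite switching time.

## Results

### Model of a QD in a linear photonic structure

The QD starts in its excited state $|e\rangle$, with the field in vacuum. The excitation evolves in $\mathbb C|e\rangle\oplus\mathcal H$, where $\mathcal H$ contains all one-photon states of the structure, including its output and loss channels. With $P=|e\rangle\langle e|$ and $\hbar=1$, the interaction-picture dynamics is

$$
\dot\rho=-i[H,\rho]-\gamma^*[P,[P,\rho]]-\frac{\gamma}{2}\{P,\rho\},\qquad \rho(0)=P, \tag{1}
$$

$$
H=|v(t)\rangle\langle e|+|e\rangle\langle v(t)|,\qquad \|v(t)\|\le g .
$$

Here $\gamma^*>0$ is the pure-dephasing rate and $\gamma$ is the decay rate into the uncollected background. The vector $v(t)\in\mathcal H$ is piecewise continuous and otherwise arbitrary. It therefore describes any detuning sweep and any number-conserving network of cavities, modulators, and delay lines. The only resource constraint is on the couplings to the individual modes, $\sum_j|g_j|^2\le g^2$.

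Filtering, gating, and collection act as a contraction on $\mathcal H$. They leave an unnormalized one-photon state $\sigma$ with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. The efficiency and indistinguishability are

$$
\eta=\operatorname{Tr}\sigma,\qquad V=\operatorname{Tr}\sigma^2/\eta^2 .
$$

Thus $V$ is the Hong–Ou–Mandel visibility of two independent copies, and every discarded photon counts against $\eta$.

### Photon extraction efficiency

Define

$$
q=\frac12\left[1-\exp\left(-\frac{\pi\gamma^*}{\sqrt{16g^2-\gamma^{*2}}}\right)\right]\quad\text{for }\gamma^*<4g, \tag{2}
$$

and $q=1/2$ otherwise.

**Theorem 1.** *Every source described by Eq. (1) satisfies*

$$
\lambda_1+\dots+\lambda_k\le 1-q^k\qquad\text{for all }k\ge1. \tag{3}
$$

*For $\gamma=0$, a single protocol attains all these bounds if $\gamma^*<4g$, and approaches them arbitrarily closely otherwise.*

The proof is in Supplementary Note 1. For $\gamma^*<4g$, the optimal protocol couples the QD resonantly to a closed cavity for half a damped vacuum Rabi period,

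$$
t_*=2\pi/\sqrt{16g^2-\gamma^{*2}},
$$

then empties the cavity and repeats. The resulting pulses occupy orthogonal modes with weights $(1-q)q^{k-1}$. Additional cavities or more elaborate modulation cannot improve on this sequence.

### Photon indistinguishability

Theorem 1 fixes the whole trade-off curve.

**Corollary.** *Let $k\ge0$ be the integer with $1-q^k\le\eta<1-q^{k+1}$. Then*

$$
V\le\frac1{\eta^2}\left[\frac{1-q}{1+q}\left(1-q^{2k}\right)+\left(\eta-1+q^k\right)^2\right]. \tag{4}
$$

*At $\eta=1$ the bound is $(1-q)/(1+q)$. For $\gamma=0$, it is sharp at every efficiency.*

For $\gamma=0$ there is therefore no compromise up to $\eta=1-q$, where $q\simeq\pi\gamma^*/8g$ for weak dephasing. For $\gamma>0$ and $\gamma^*<4g$, the largest efficiency $\eta_1$ compatible with $V=1$ obeys

$$
e^{-\gamma t_*}(1-q)\le\eta_1\le1-q. \tag{5}
$$

We apply these results to device #2 of Ref. [1], on which the 19.3% visibility was measured. Its published data give

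$$
g=46\ \mathrm{ns^{-1}},\qquad \gamma^*=4\ \mathrm{ns^{-1}},\qquad \gamma=0.5\ \mathrm{ns^{-1}} \tag{6}
$$

(see Methods). This coupling already includes the placement error of that device. We find $t_*=34.2$ ps, $q=0.0330$, and

$$
95.0\%\le\eta_1\le96.7\% .
$$

### Tolerance to QD placement

Displacing the QD from the field maximum lowers $g$. In a Purcell-enhanced source, this changes the photon lifetime and hence its overlap with photons from other devices. In the optimal protocol, the cavity opening alone sets the shape of the first pulse, so a smaller $g$ costs only efficiency.

Inverting Eq. (2) shows that $V=1$ at an efficiency $\eta>1/2$ requires

$$
g\ge\frac{\gamma^*}{4}\sqrt{1+\frac{\pi^2}{\ln^2(2\eta-1)}}. \tag{7}
$$

For $\gamma=0$, this condition is also sufficient. At $\eta=90\%$ and $\gamma^*=4\ \mathrm{ns^{-1}}$, the threshold is about $14.1\ \mathrm{ns^{-1}}$, corresponding to less than a tenth of the squared coupling in Eq. (6).

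### Limit for static cavities and filters

We call a source static if its emitter, structure, and collection optics are time-independent. It may contain any number of cavities and spectral filters.

**Theorem 2.** *If a static source has $\eta V\ge(1+z)/2$ for some $0<z\le1$, then*

$$
V\le1-\frac{2x}{(1+x)^2},\qquad
x=\frac{\gamma^* z\left(\arcsin z-z\sqrt{1-z^2}\right)}{4g+2\gamma^*+\gamma}. \tag{8}
$$

The proof is in Supplementary Note 2. For the parameters in Eq. (6), every static source obeys

$$
\eta\ge95\%\ \Rightarrow\ V<98.0\%,\qquad \eta\ge89\%\ \Rightarrow\ V<98.9\%. \tag{9}
$$

A violation of the first statement would allow $z=0.862$, for which Eq. (8) gives $V<0.979$. A violation of the second would allow $z=0.76$, giving $V<0.9885$. Both are contradictions.

### Cavity loss and finite switching speed

We now drop the assumptions of a lossless cavity and an instantaneous switch. The cavity has an uncollected energy decay rate $\kappa_0$, with $|\kappa_0-\gamma|<4g$. The QD stays coupled throughout. It may also have an independent classical frequency offset of root-mean-square value at most $\Delta$ at each time, covering both detuning and spectral wandering.

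The cavity is loaded for a time

$$
t_0=\frac{\pi/2+\arcsin(\delta/g)}{\sqrt{g^2-\delta^2}},\qquad \delta=\frac{\kappa_0-\gamma}{4}.
$$

Its output coupling then follows any reproducible waveform that is at least $\kappa_1$ after a rise time $t_r$. A gate transmits the first $t_g>t_r$ of the output. Define

$$
\begin{aligned}
\epsilon&=\frac{\sqrt{\gamma^{*2}+\Delta^2}}{2g}, & n_0&=e^{-(\kappa_0+\gamma)t_0/2}-\epsilon,\\
\tau_0&=t_r+2/\kappa_1, & b&=\sqrt\epsilon+g\tau_0,\\
\beta_0&=1-e^{-\kappa_1(t_g-t_r)}-\kappa_0(t_r+1/\kappa_1),\quad & d&=g^2b^2\left(t_r^2+4t_g/\kappa_1\right).
\end{aligned}
$$

**Theorem 3.** *Suppose $n_0>0$ and $\beta_0\sqrt{n_0}>gb\tau_0$. Set $L=(\beta_0\sqrt{n_0}-gb\tau_0)^2$ and $F=L/(L+d)$. Then*

$$
\eta\ge L,\qquad V\ge F^2. \tag{10}
$$

*Two independent sources with the same cavity frequency, loss, output polarization, opening waveform, and gate have mutual visibility $V_{AB}\ge2F_AF_B-1$. Their QDs may differ in coupling and noise.*

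The proof is in Supplementary Note 3. Table 1 evaluates these bounds. In its first row, the error $1-V$ is below 0.26%, whereas every static source with $\eta\ge89\%$ has an error above 1.1%.

**Table 1.** Lower bounds from Theorem 3 for the parameters in Eq. (6), rounded down. Here $Q_j=\omega/\kappa_j$ at 1550 nm, and $V_{AB}$ refers to two sources from the same row.

| $Q_0$ | $Q_1$ | $t_r$ (ps) | $t_g$ (ps) | $\Delta$ (ns⁻¹) | $\eta$ | $V$ | $V_{AB}$ |
|---|---|---|---|---|---|---|---|
| $10^6$ | 194 | 1 | 10 | 0 | 89% | 99.7% | 99.4% |
| $10^5$ | 194 | 1 | 10 | 0 | 70% | 99.6% | 99.3% |
| $10^5$ | 194 | 1 | 10 | 20 | 51% | 98.2% | 96.5% |
| $10^5$ | 1000 | 2 | 8 | 0 | 60% | 97.0% | 94.0% |

## Discussion

Switching a cavity to extract or improve a photon is an established idea [10,11]. The new results are the optimum over all linear structures, the full trade-off curve, the static ceiling, and the finite-speed guarantees. Our proof draws on the Mandelstam–Tamm speed limit [13] and on the optimal-control approach to relaxation-limited transfer in magnetic resonance [14]. Its additional ingredient is a barrier function on projectors of arbitrary rank, which handles any number of optical modes.

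Every single-source visibility in Table 1 exceeds the corrected C-band benchmark of 95.0% [4], although the dephasing rate is that of a QD that gave 19.3%. These are guarantees within a model, and they do not constitute a new measured record. The efficiencies refer to the cavity output for a prepared excited state, so they are not directly comparable with end-to-end values [5].

The required hardware is demanding. The CBG of Ref. [1] would have to be replaced by a switchable high-$Q$ cavity that retains the same coupling and dephasing, and we have not designed one. Photonic-crystal cavities have been switched from $Q\approx3000$ to $12{,}000$ within picoseconds [15], and between about $3000$ and $26{,}000$ [16]. QD emission has been controlled on a 200 ps timescale [17]. Even the last row of Table 1 needs a larger switching contrast than Refs. [15,16].

The model omits phonon sidebands [18], re-excitation, blinking, and switch jitter, all of which would affect a real device. It treats one spin branch of the trion. Raman schemes and measurement-based feedback use resources outside Eq. (1) and are not constrained by Theorem 1.

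In conclusion, the ratio $\gamma^*/g$ determines the best performance that linear photonics can extract from a dephased two-level emitter with negligible background decay. For a C-band QD that has already been deterministically integrated, unit indistinguishability is possible in this model at more than 95% efficiency, and reaching it requires time-dependent optics.

## Methods

**Coupling strength–** Ref. [1] reports a decay time of $1/\Gamma=0.53$ ns and $Q=194$ for device #2, and a reference decay time of 1.99 ns. We take the reference rate as the background, $\gamma\approx0.5\ \mathrm{ns^{-1}}$, and attribute the excess rate to the cavity. With $\kappa=\omega/Q=6264\ \mathrm{ns^{-1}}$, the resonant Purcell relation $\Gamma-\gamma=4g^2/\kappa$ gives $g=46.6\ \mathrm{ns^{-1}}$, which we round down. Allowing for detuning would increase the inferred coupling.

**Dephasing rate–** In the Purcell regime, $V=\Gamma/(\Gamma+2\gamma^*)$ [19]. The value $\gamma^*=4\ \mathrm{ns^{-1}}$ gives 19.1%, within the measured 19.3(2.6)%. This calibration assigns all measured distinguishability to white noise. Slower noise is added separately through $\Delta$.

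# Supplementary Information

## Supplementary Note 1: Optimal mode occupations

### Reductions

It suffices to treat finite-dimensional $\mathcal H$. On a finite time interval, $v(t)$ is uniformly approximated by its projections onto finite-dimensional subspaces. These obey the same norm bound, and Duhamel's formula gives trace-norm convergence of the solutions.

We may also assume $\gamma^*<4g$. Otherwise, apply the result with a coupling bound $g'>\gamma^*/4$ and let $g'\downarrow\gamma^*/4$, which gives $q=1/2$.

A contraction cannot increase the ordered eigenvalues of a positive operator. It is therefore enough to prove that $\operatorname{Tr}\Pi\rho(t)\le1-q^k$ at all times, for every rank-$k$ projector $\Pi$ on $\mathcal H$. We use induction from the trivial case $k=0$. Let $B=1-q^{k-1}$ be the bound for rank $k-1$.

### Barrier function

For $0\le\theta\le\pi$, define

$$
R(\theta)=\exp\left[-\int_0^\theta\frac{\gamma^*\sin^2\phi\,d\phi}{2g+\gamma^*\sin\phi\cos\phi}\right],\qquad \Psi=\frac{1-B}{2}R .
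$$

The denominator is positive, so $\Psi$ is smooth and decreasing. It satisfies

$$
\gamma^*\sin\theta\,(\Psi\sin\theta+\Psi'\cos\theta)=2g|\Psi'|. \tag{S1}
$$

We need two further properties. First, $(\ln R)'\ge-\tan\theta$ for $\theta<\pi/2$, so $R\ge\cos\theta$ on $[0,\pi]$. Second, write $\sin^2\phi=(1-\cos2\phi)/2$. The cosine term integrates to zero over $[0,\pi]$, leaving

$$
-\ln R(\pi)=\int_0^\pi\frac{\gamma^*\,d\phi}{4g+\gamma^*\sin2\phi}=\frac{\pi\gamma^*}{\sqrt{16g^2-\gamma^{*2}}}.
$$

Hence $R(\pi)=1-2q$.

Now let $\Pi$ range over all rank-$k$ projectors on the full space $\mathbb C|e\rangle\oplus\mathcal H$, and define $\theta(\Pi)$ by $\|\Pi e\|=\cos(\theta/2)$. We claim that

$$
D(t)=\max_\Pi\left[\operatorname{Tr}\Pi\rho(t)-\frac{1+B}{2}-\Psi(\theta(\Pi))\right]\le0. \tag{S2}
$$

Projectors on $\mathcal H$ have $\theta=\pi$. For them, Eq. (S2) reads $\operatorname{Tr}\Pi\rho\le1-q(1-B)=1-q^k$, which completes the induction.

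At $t=0$, the bracket equals $[\cos\theta-R-B(1-R)]/2\le0$. The function $D$ is Lipschitz, and at almost every time $\dot D=\operatorname{Tr}\Pi\dot\rho$ for any maximizing $\Pi$. It remains to show that this derivative is nonpositive whenever $D>0$.

### Coherent contribution

Fix such a time and a maximizer $\Pi$, and set $\Pi_s=e^{iHs}\Pi e^{-iHs}$. The quantity $\theta(\Pi_s)/2$ is the angle between $e^{-iHs}|e\rangle$ and the range of $\Pi$. This vector moves at speed $\|He\|\le g$, so $|\theta(\Pi_s)-\theta|\le2g|s|$.

Maximality gives $\operatorname{Tr}(\Pi_s-\Pi)\rho\le\Psi(\theta(\Pi_s))-\Psi(\theta)$. Dividing by $s$ and letting $s\downarrow0$ yields

$$
\operatorname{Tr}\Pi\,(-i[H,\rho])\le2g|\Psi'(\theta)|. \tag{S3}
$$

### Dissipative contribution

If $\theta=0$ or $\pi$, then $\Psi'=0$ and $\Pi$ commutes with $P$. The dephasing term vanishes and the decay term is nonpositive, so $\dot D\le0$.

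Otherwise, write

$$
w=\frac{\Pi e}{\|\Pi e\|}=\cos\frac\theta2\,e+\sin\frac\theta2\,u,\qquad \Pi=|w\rangle\langle w|+\Pi_0,
$$

where $u\in\mathcal H$ is a unit vector. The projector $\Pi_0$ has rank $k-1$ and annihilates both $e$ and $u$. Set

$$
p=\langle e|\rho|e\rangle,\quad n=\langle u|\rho|u\rangle,\quad y=\operatorname{Re}\langle e|\rho|u\rangle,\quad m=\operatorname{Tr}\Pi_0\rho .
$$

We have $p+n+m\le1$, and $m\le B$ by induction. Since $D>0$,

$$
\frac{p-n}{2}\cos\theta+y\sin\theta=\operatorname{Tr}\Pi\rho-m-\frac{p+n}{2}\ge\operatorname{Tr}\Pi\rho-\frac{1+B}{2}\ge\Psi .
$$

Stationarity in $\theta$ at fixed $u$ and $\Pi_0$ gives

$$
-\frac{p-n}{2}\sin\theta+y\cos\theta=\Psi' .
$$

Multiply these relations by $\sin\theta>0$ and $\cos\theta$, respectively, and add them. The result is $y\ge\Psi\sin\theta+\Psi'\cos\theta$. By Eq. (S1), $\gamma^*y\sin\theta\ge2g|\Psi'|$, and in particular $y\ge0$. Equations (1) and (S3) now give

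$$
\dot D\le2g|\Psi'|-\gamma^*y\sin\theta-\gamma\left(p\cos^2\frac\theta2+\frac y2\sin\theta\right)\le0 .
$$

This proves Eq. (S2), and hence Eq. (3).

### Attainability and trade-off curve

Take $\gamma=0$ and couple resonantly to one mode $u_1$. The population difference $Z=p-n$ obeys

$$
\ddot Z+\gamma^*\dot Z+4g^2Z=0,\qquad Z(0)=1,\quad\dot Z(0)=0 .
$$

At $t_*$ we have $Z=-(1-2q)$. The coherence, which is proportional to $\dot Z$, vanishes. The state is therefore $(1-q)|u_1\rangle\langle u_1|+qP$. Repeating with fresh orthogonal modes gives $\lambda_k=(1-q)q^{k-1}$. For $\gamma^*\ge4g$, both $Z$ and $\dot Z$ tend to zero, so long intervals approach the same result with $q=1/2$. This completes Theorem 1.

For $\gamma>0$, give the cavity the same loss rate $\gamma$ during loading. The two-state solution is then multiplied by $e^{-\gamma t}$. Keeping only the first pulse proves the lower bound in Eq. (5). The upper bound follows because $V=1$ implies $\eta=\lambda_1$.

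For the Corollary, let $\mu$ consist of the first $k$ geometric weights, followed by $\eta-1+q^k$ and then zeros. At $\eta=1$, take the full geometric sequence. This sequence is nonincreasing, and its partial sums $\min(\eta,1-q^j)$ dominate those of $\lambda$. Summation by parts gives

$$
\sum_j(\mu_j^2-\lambda_j^2)=\sum_j(\mu_j-\lambda_j)(\mu_j+\lambda_j)\ge0,
$$

which is Eq. (4). Equality is obtained by keeping $k$ pulses and attenuating the next. ∎

## Supplementary Note 2: Static structures

Let $\lambda=\lambda_1$, with eigenvector $u$. Since $\operatorname{Tr}\sigma^2\le\lambda\eta$, we have $\lambda\ge\eta V>1/2$.

### Decomposition at the first dephasing event

Pure dephasing is an average, denoted $\mathbb E$, over white noise in the QD frequency. For each noise history, the state at time $s$ is mapped to the collected wave packet by a contraction $A_s$. Write $\mathcal E_s(X)=\mathbb E[A_sXA_s^\dagger]$. For a static source, $\mathcal E_s(P)=T_s\sigma T_s^\dagger$, where $T_s$ delays the output by $s$.

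The operator $O(s)=\mathbb E[A_s^\dagger|u\rangle\langle u|A_s]$ is positive and has trace at most one. It also satisfies

$$
o(s):=\langle e|O(s)|e\rangle=\langle u|T_s\sigma T_s^\dagger|u\rangle\le\lambda .
$$

The dephasing term in Eq. (1) equals $-\gamma^*\{P,\rho\}+2\gamma^*P\rho P$, so a dephasing jump resets the state to $P$. Define the no-jump state and the first-jump density by

$$
\dot\psi=[-iH-(\gamma^*+\gamma/2)P]\psi,\qquad\psi(0)=e,\qquad j=2\gamma^*|\langle e|\psi\rangle|^2 .
$$

With $J(s)=\int_0^sj$, we have $0<\|\psi(s)\|^2\le1-J(s)$. Conditioning on the first jump gives

$$
\sigma=\mathcal E_s(|\psi(s)\rangle\langle\psi(s)|)+\int_0^sj(t)\,T_t\sigma T_t^\dagger\,dt. \tag{S4}
$$

Taking the expectation in $u$ yields

$$
\lambda(1-J)\le\langle\psi|O|\psi\rangle\le\|\psi\|^2\le1-J. \tag{S5}
$$

Taking the trace over the complement of $u$ yields $\eta-\lambda\ge\int_0^sj(\eta-o)\,dt$, or

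$$
(1-J(s))(\eta-\lambda)\ge\int_0^sj(\lambda-o)\,dt .
$$

Define $\alpha\in[0,\pi/2]$ by $\cos\alpha=|\langle e|\psi\rangle|/\|\psi\|$. For $t\le s$, Eq. (S5) implies $j(t)\ge2\gamma^*\lambda(1-J(s))\cos^2\alpha(t)$. Canceling $1-J(s)$ and letting $s\to\infty$ gives

$$
X:=\frac{\eta-\lambda}{\lambda}\ge2\gamma^*\int_0^\infty(\lambda-o)\cos^2\alpha\,dt. \tag{S6}
$$

### Lower bound on the integral

Write $\lambda=\cos^2\alpha_0$ with $0\le\alpha_0<\pi/4$. By Eq. (S5), the normalized state $\psi/\|\psi\|$ has expectation at least $\lambda$ in $O$. The triangle inequality for the Bures angle, applied to this state, $e$, and $O/\operatorname{Tr}O$, gives $\alpha\le\alpha_0+\arccos\sqrt o$. For $\alpha\ge2\alpha_0$, it follows that

$$
\lambda-o\ge\cos^2\alpha_0-\cos^2(\alpha-\alpha_0)=\sin\alpha\,\sin(\alpha-2\alpha_0).
$$

For smaller $\alpha$, we use $\lambda-o\ge0$.

The angle starts at zero, and the no-jump equation gives

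$$
\dot\alpha\le g+(\gamma^*+\gamma/2)\sin\alpha\cos\alpha\le(4g+2\gamma^*+\gamma)/4 .
$$

Its supremum is $\pi/2$. Otherwise $\|\psi\|\to0$, and Eq. (S5) forces $J\to1$. Equation (S4) would then make $\sigma$ an average of its own strictly delayed copies. This is impossible, because a delay raises the mean of any bounded, strictly increasing function of arrival time.

The angle therefore traverses $[2\alpha_0,\pi/2)$ at bounded speed. With $\zeta=\cos2\alpha_0=2\lambda-1\ge z$,

$$
\int_{2\alpha_0}^{\pi/2}\cos^2\alpha\,\sin\alpha\,\sin(\alpha-2\alpha_0)\,d\alpha=\frac\zeta8\left(\arcsin\zeta-\zeta\sqrt{1-\zeta^2}\right).
$$

The right side increases with $\zeta$, so Eq. (S6) gives $X\ge x$. Also, $X<1$ because $\lambda>1/2$. Finally,

$$
V\le\frac{\lambda^2+(\eta-\lambda)^2}{\eta^2}=1-\frac{2X}{(1+X)^2}.
$$

This expression decreases on $[0,1]$, which proves Theorem 2. ∎

## Supplementary Note 3: Lossy cavity with finite switching speed

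### Loading

Without noise, the QD and cavity amplitudes can be chosen real. With $\Omega=\sqrt{g^2-\delta^2}$, they are

$$
c_0=e^{-(\kappa_0+\gamma)t/4}\left(\cos\Omega t+\frac\delta\Omega\sin\Omega t\right),\qquad a_0=e^{-(\kappa_0+\gamma)t/4}\frac g\Omega\sin\Omega t .
$$

Both are nonnegative up to $t_0$, where $c_0=0$ and $a_0^2=e^{-(\kappa_0+\gamma)t_0/2}$. Since $d(c_0^2)/dt\le-2gc_0a_0$, we have $\int_0^{t_0}c_0a_0\,dt\le1/(2g)$.

Let $\rho_0$ be this noise-free state and $\xi(t)$ the additional frequency offset. In Duhamel's formula for $\rho-\rho_0$, the source term is $-i\xi[P,\rho_0]-\gamma^*[P,[P,\rho_0]]$. Its eigenvalues are $\pm|\gamma^*+i\xi|\,c_0a_0$.

The subsequent evolution is positive and trace-nonincreasing. Any population therefore changes by at most $\int|\gamma^*+i\xi|\,c_0a_0\,dt$, whose mean is at most $\epsilon$ by Jensen's inequality. At $t_0$, the QD population is thus at most $\epsilon$, and the cavity population is at least $n_0$.

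### Release

Measure time $s$ from $t_0$. Let $c(s)$ and $a(s)$ be the amplitudes for one noise history, and let $\kappa(s)\ge0$ be the output coupling. Define

$$
\ell(s)=\exp\left[-\frac12\int_0^s(\kappa+\kappa_0)\,dt\right],\qquad
\tau(s)=\int_s^\infty\frac{\ell(t)}{\ell(s)}\,dt\le\max(t_r-s,0)+\frac2{\kappa_1}.
$$

The pair $(0,a(0)\ell)$ solves the amplitude equations up to a source of magnitude $g|a(0)|\ell$. The evolution is contractive for every noise history, so $|c(s)|\le|c(0)|+g\tau_0$. Minkowski's inequality then gives $\mathbb E|c(s)|^2\le b^2$.

Integrating $\dot a=-(\kappa+\kappa_0)a/2-igc$ gives the gated output on $[0,t_g]$ as

$$
\varphi=a(0)f_0+r,\qquad r=-ig\int_0^{t_g}c(t)f_t\,dt,\qquad f_t(s)=\mathbf 1_{s\ge t}\sqrt{\kappa(s)}\,\frac{\ell(s)}{\ell(t)} .
$$

Because $\kappa\ell^2\le-(\ell^2)'$, we have $0\le\langle f_t|f_{t'}\rangle\le\ell(t')/\ell(t)$ for $t\le t'$. Consequently,

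$$
\mathbb E\|r\|^2\le2g^2b^2\int_0^{t_g}\tau(t)\,dt\le d,\qquad
\left(\mathbb E|\langle f_0|r\rangle|^2\right)^{1/2}\le gb\tau_0 .
$$

Energy balance gives $\|f_0\|^2=1-\ell(t_g)^2-\kappa_0\int_0^{t_g}\ell^2\,ds\in[\beta_0,1]$.

### Efficiency and visibility

The normalized mode $\hat f=f_0/\|f_0\|$ does not depend on the QD. By Minkowski's inequality, its weight in $\sigma=\mathbb E|\varphi\rangle\langle\varphi|$ is at least $L$. The weight outside it is at most $d$.

Thus $\eta\ge L$ and $\langle\hat f|\sigma|\hat f\rangle/\eta\ge F$, which implies $V\ge F^2$.

For two independent sources, $V_{AB}=1-2p_-$, where $p_-$ is the weight of their normalized product state in the antisymmetric subspace. The symmetric vector $\hat f\otimes\hat f$ has weight at least $F_AF_B$. Hence $p_-\le1-F_AF_B$, which completes Theorem 3. ∎
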